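\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\up}{\mathsf U}
\newcommand{\dn}{\mathsf D}
\swapnumbers
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\begin{document}

\title[Standard components of arbitrary shape]{Standard components of arbitrary shape\\ in a Krull-Schmidt category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for an Auslander-Reiten component of a Hom-finite Krull-Schmidt category to be standard. It applies to components of any shape, provided that they avoid an explicit list of finite periodic translation quivers. The list is empty unless the characteristic is $2$, $3$ or $5$, and none of its members can be removed. For a finite-dimensional algebra over an algebraically closed field of characteristic other than $2$, we deduce that a component is standard if and only if it is generalized standard.
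\end{abstract}

\section*{Introduction}

An Auslander-Reiten component is standard when its mesh category describes all the morphisms between its objects. For a finite-dimensional algebra over an algebraically closed field, such a component is generalized standard, that is, the infinite radical vanishes on it; see \cite{L1}. The converse fails in characteristic $2$; see \cite{R2}. It is known for finite components in the other characteristics \cite{BGRS}, for components without projective or without injective modules by work of Skowro\'nski (see \cite[Section 3]{LP}), and for components having a section \cite[(3.2)]{LP}. Chust and Coelho \cite[(6.2)]{CC} recently proved it under the assumption that irreducible morphisms can be chosen to satisfy the mesh relations.

For Krull-Schmidt categories, Liu and Paquette \cite[(1.4)]{LP} characterized the standard components having a section, under a restriction on infinite paths. Periodic components behave differently. Amiot \cite{Am} found non-standard finite triangulated categories in characteristic $2$, using the algebras of \cite{BES}. Takashima \cite{Ta} determined which rational double points have a standard singularity category, and the exceptions lie in characteristics $2$, $3$ and $5$.

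We shall dispense with the section and with the restriction on paths. Three simple conditions are necessary for a convex subquiver of the Auslander-Reiten quiver to be standard. We prove that they are sufficient unless its periodic part has a component in an explicit list; see (\ref{main}). The list is exact in every characteristic; see (\ref{sharp}). The criterion of Liu and Paquette follows in a stronger form; see (\ref{sections}). It also follows that, over an algebraically closed field of characteristic other than $2$, $3$, $5$, every Hom-finite Krull-Schmidt triangulated category with finitely many indecomposable objects is standard; see (\ref{triang}). Finally, we show that the members of the list in characteristics $3$ and $5$ never occur in a module category. Hence, outside characteristic $2$, every generalized standard component is standard; see (\ref{modules}). Our proof does not use \cite{BGRS}.

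The irreducible morphisms will be corrected one radical layer at a time, as is usual in deformation theory. The obstructions are detected by certain traces, in analogy with the relation between the second Hochschild cohomology and the zeroth Hochschild homology of a preprojective algebra; compare \cite{EE}. The point is that these traces are supported on periodic objects. We borrow coverings and the mesh complex from \cite{R1,BG}, subadditive functions from \cite{HPR}, and the ordinary traces of preprojective algebras of type $\E$ from \cite{MOV,Sch}.

\section{Traces on periodic translation quivers}

Throughout, $k$ is a field of characteristic $p\ge0$, and paths are composed from right to left. A translation quiver $\Sigma$ may have loops and multiple arrows. It need not be locally finite, but its meshes are finite and non-empty. We fix a polarization $\sigma$, which matches the arrows $Y\to Z$ with the arrows $\tau Z\to Y$. The mesh relation at $Z$ is $\rho_Z=\sum\beta\,\sigma(\beta)$, where $\beta$ runs over the arrows ending in $Z$. We write $k\Sigma$ for the path category, $J$ for its ideal generated by the arrows, and $k(\Sigma)$ for the mesh category, graded by path length. Coverings are required to commute with $\tau$ and $\sigma$.

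Let $T$ be a tree, with its vertices colored alternately even and odd. The vertices of $\Z T$ are the pairs $(v,l)$, where $v\in T$ and the {\it level} $l\in\Z$ has the parity of $v$. There is an arrow $(v,l)\to(w,l+1)$ whenever $v,w$ are adjacent, and $\tau(v,l)=(v,l-2)$. An automorphism of $\Z T$ has the form $(v,l)\mapsto(\vartheta v,l+s)$, where $\vartheta$ is an automorphism of $T$. We call $s$ its {\it shift}. If $T$ is a Dynkin diagram with Coxeter number $h$, then $k(\Z T)$ vanishes in degrees above $h-2$.

For the rest of this section, $T$ is $\A_\infty$ or a simply laced Dynkin diagram other than $\A_1$, and $S=\Z T/G$, where $G$ is generated by an automorphism $g_0$ of shift $2r>0$. We say that $S$ has {\it type} $(T,r,t)$, where $t$ is the order of the automorphism of $T$ induced by $g_0$. The number $r$ is an integer, unless $t=2$ and $T=\A_m$ with $m$ even. If $t=1$, then $S=\Z T/\langle\tau^r\rangle$.

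\begin{Defn}\label{list}
We call $S$ {\it exceptional} if $p$ and the type of $S$ appear in the following table.
$$\begin{array}{c|l}
p&(T,r,t)\\ \hline
2&(\A_m,r,2)\text{ with }2r\le m-3;\\
 &(\D_m,r,1)\text{ with $r$ odd, and }(\D_m,r,2)\text{ with $r$ even, where }r\le m-3;\\
 &(\E_6,1,1),\ (\E_6,1,2),\ (\E_6,4,2);\\
 &(\E_7,r,1)\text{ with }r=1,3,7;\quad(\E_8,r,1)\text{ with }r=1,3,7,13\\ \hline
3&(\E_6,1,1),\ (\E_6,2,1),\ (\E_6,1,2);\\
 &(\E_7,r,1)\text{ with }r=1,2;\quad(\E_8,r,1)\text{ with }r=1,2,4,8\\ \hline
5&(\E_8,r,1)\text{ with }r=1,2,4
\end{array}$$
\end{Defn}

A {\it trace of degree} $n\ge3$ on $S$ is a linear form $\varphi$ on $\bigoplus_Z k(S)_n(\tau Z,Z)$ such that
\begin{equation}\label{trace}
\varphi(u\,\sigma(\beta))+\varphi(\sigma^{-1}(\beta)\,u)=0
\end{equation}
for every arrow $\beta:X\to Y$ and every path $u:X\rightsquigarrow Y$ of length $n-1$.

To compute traces in types $\D$ and $\E$, we use the preprojective algebra $\Pi$ of $T$. It is spanned by the walks in $T$, with the relation that the closed walks of length two at each vertex sum to zero. Let $e$ be the branch vertex, and let the $i$-th arm have $p_i-1$ vertices. It is well known that
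$$B=e\Pi e\cong k\langle x_1,x_2,x_3\rangle/(x_1^{p_1},x_2^{p_2},x_3^{p_3},x_1+x_2+x_3),$$
where an excursion of length $2a$ into the $i$-th arm corresponds to $\pm x_i^a$. We give the $x_i$ degree one in $B$. For an automorphism $\vartheta$ of $T$, a {\it $\vartheta$-trace} on $\Pi$ or $B$ is a linear form $\psi$ on a homogeneous component such that $\psi(uw)=\psi(\vartheta(w)u)$. We call $\vartheta(w)u$ a {\it rotation} of $uw$. A $\vartheta$-trace is $\vartheta$-invariant, and on $\Pi$ it is supported on the walks from a vertex $v$ to $\vartheta v$.

\begin{Lemma}\label{star}
Let $d\ge1$. Restriction identifies the $\vartheta$-traces on $\Pi_{2d}$ with the $\vartheta$-traces on $B_d$ which vanish on $x_i^d$ whenever $\vartheta x_i=x_i$.
\end{Lemma}

\begin{proof}
A walk from $v$ to $\vartheta v$ which avoids $e$ is a closed walk in an arm fixed by $\vartheta$. After a rotation, it contains a step towards $e$ followed by a step back. The relations replace these by a step away from $e$ and a step back, up to sign, or else show that the walk is zero. This cannot go on forever, so every $\vartheta$-trace vanishes on the walk. If the $i$-th arm is fixed, then a rotation of $x_i^d$ equals such a walk up to sign, or is zero. Every walk through $e$ rotates into $B$. Thus restriction is injective and takes its values in the stated space.

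Conversely, extend a given form on $B_d$ by rotation to the walks from $v$ to $\vartheta v$ which meet $e$, and by zero to all other walks. Consider $u\rho w$, where $\rho$ is a defining relation and $u,w$ are walks. If $u$ or $w$ meets $e$, a simultaneous rotation of its terms gives zero in $B$. Otherwise, its terms avoid $e$, except possibly one which rotates to $\pm x_i^d$ for a fixed arm. Hence the extension is well defined on $\Pi_{2d}$.
\end{proof}

\begin{Prop}\label{traces}
There is a non-zero trace on $S$ if and only if $S$ is exceptional. In this case, there is one of degree $2jr+2$, where $j$ is a positive integer prime to $p$.
\end{Prop}

\begin{proof}
A path $\tau Z\rightsquigarrow Z$ of length $n$ lifts to a path $x\rightsquigarrow\tau^{-1}gx$ in $\Z T$, where $g\in G$ has shift $n-2$. Thus we may assume that $n=2jr+2$ and $g=g_0^j$ with $j\ge1$. Put $\theta=\tau^{-1}g$, and let $\vartheta$ be the induced automorphism of $T$. The traces of degree $n$ correspond to the $G$-invariant linear forms $\psi$ on $\bigoplus_xk(\Z T)(x,\theta x)$ satisfying the rotation rule
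$$\psi(\alpha_n\cdots\alpha_1)=-\psi(\theta(\alpha_1)\,\alpha_n\cdots\alpha_2).$$
Rotating $n$ times and using the invariance under $g$, we obtain
\begin{equation}\label{sign}
\psi(\tau^{-1}q)=(-1)^n\psi(q)\quad\text{for every path }q:x\rightsquigarrow\theta x.
\end{equation}

(1) {\it Type $\A$.} Number the vertices of $T$ consecutively from $1$. Describe a path by its starting point and a word in $\up$ (up) and $\dn$ (down), read in the order of traversal. Swapping adjacent letters $\up,\dn$ changes the sign of $\psi$, and $\psi$ vanishes on the path if the new word leaves $T$. A rotation moves the first letter to the end, changing it into the other letter if $\vartheta\ne1$.

Suppose that $\psi(q)\ne0$. If $\vartheta=1$, we can rotate and replace $\up\dn$ by $\dn\up$ indefinitely. Each replacement lowers the closed walk in $T$, which is absurd. So $T=\A_m$, $\vartheta\ne1$ and $t=2$. After rotating and swapping, we may assume that $q$ has the word $\up\dn w$. Two rotations give $w\dn\up$, and then $n-1$ swaps give the path $\tau^{-1}q$. Comparing with (\ref{sign}), we see that $p=2$. Moreover, $2r+2\le n\le h-2=m-1$.

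Conversely, let $p=2$, $t=2$, $j=1$ and $n\le m-1$. A path $x\rightsquigarrow\theta x$ with $a$ letters $\up$ starts at height $(m+1+n)/2-a$. All its rearrangements therefore stay between the heights $(m+1-n)/2\ge1$ and $(m+1+n)/2\le m$. So every mesh relation involved has two terms, and the function with value $1$ on all these paths is a non-zero trace.

In the remaining types, $n=2d$ with $d=jr+1\ge2$, and $\psi$ is $\tau$-invariant by (\ref{sign}). Multiply $\psi(q)$ by $(-1)^l$, where $l$ is the starting level of $q$. This identifies the traces of degree $n$ with the $G$-invariant $\vartheta$-traces on $\Pi_{2d}$. The $G$-invariance is automatic if $t=1$ or $j=1$. We now apply Lemma \ref{star}.

(2) {\it Type $\D_m$.} Suppose first that $\vartheta^2=1$. Then $B=k\langle x,y\rangle/(x^2,y^2,(x+y)^{m-2})$, and $\vartheta$ fixes or exchanges $x,y$. The space $B_d$ is zero for $d>m-2$. For $d\le m-2$, it is spanned by the two alternating words $a,b$, with the sole relation $a+b=0$ if $d=m-2$. The third arm imposes the condition $\psi(a)+\psi(b)=0$. If $\vartheta=1$ and $d$ is odd, or $\vartheta\ne1$ and $d$ is even, then rotating $a$ or $b$ creates a square, so $\psi=0$. Otherwise, rotation exchanges $a$ and $b$, and a non-zero $\psi$ exists precisely when $p=2$ and $d\le m-2$. Since $d=jr+1$, this gives the entries of type $\D$ in the table, each with $j=1$.

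If $\vartheta$ has order three, then $m=4$ and we need only consider $d=2$. Taking $y=\vartheta x$, we see that $yx$ spans $B_2$ and $\psi(yx)=\psi(y^2)=0$.

(3) {\it Type $\E_6$ with $\vartheta\ne1$.} Here $B=k\langle x,y\rangle/(x^3,y^3,(x+y)^2)$, the automorphism $\vartheta$ exchanges $x,y$, and we may assume that $d\le5$. The value of $\psi$ on a word $w$ depends only on the infinite word $\cdots w\,\vartheta(w)\,w\,\vartheta(w)\cdots$ up to translation. It is zero if this infinite word contains $x^3$ or $y^3$. The remaining conditions say that $\psi((x+y)^2w)=0$ for the words $w$ of length $d-2$.

For each of $d=2,3,4$, just one infinite word contains neither $x^3$ nor $y^3$. Let $c$ be its value. For $d=2$, the condition is $4c=0$. For $d=3$ and $d=4$, the words $w=x$ and $w=x^2$ give $c=0$. For $d=5$, there are two such infinite words, represented by $xyxxy$ and $xyxyx$, with values $c$ and $c'$. The word $w=x^3$ gives no condition, $w=xyx$ gives $c+c'=0$, and $w=xxy,\,xyy$ give $2c=0$. The other words follow by symmetry. Thus a non-zero $\psi$ exists precisely when $p=2$ and $d\in\{2,5\}$. As $j$ is odd, this means that $j=1$ and $r\in\{1,4\}$.

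(4) {\it Type $\E$ with $\vartheta=1$.} Now $\psi$ is a linear form on $(\Pi/[\Pi,\Pi])_n$. By Schedler's computation over $\Z$ \cite[Section 13]{Sch}, which refines \cite{MOV}, this space is non-zero for $n>0$ exactly for the following pairs $(p,n)$:
\begin{align*}
\E_6:&\quad(2,4),\ (3,6);\\
\E_7:&\quad(2,4),\ (2,8),\ (2,16),\ (3,6);\\
\E_8:&\quad(2,4),\ (2,8),\ (2,16),\ (2,28),\ (3,6),\ (3,18),\ (5,10).
\end{align*}
In each case $jr=n/2-1$ is prime to $p$. For $t=1$, we obtain the entries of the table. For $t=2$, the integer $j$ is even, so $T=\E_6$, $p=3$, $j=2$ and $r=1$. In the notation of (3), $\psi$ is then determined by its values on $x^2y$ and $xy^2$. These are equal, since $0=\psi((x+y)^2x)=2\psi(x^2y)+\psi(xy^2)$. Hence $\psi$ is $G$-invariant, and we obtain the last entry $(\E_6,1,2)$.
\end{proof}

\section{Standard subquivers of arbitrary shape}

Let $\C$ be a Hom-finite Krull-Schmidt additive $k$-category. For its almost split sequences and its Auslander-Reiten quiver $\Gamma_\C$, we follow \cite{L2,LP}. Let $\Sigma$ be a convex subquiver of $\Gamma_\C$, for instance a connected component. Denote by $\C(\Sigma)$ the full subcategory on its objects, and by $R$ the radical of $\C(\Sigma)$. Recall that $\Sigma$ is {\it standard} if $\operatorname{End}(X)/\rad(X,X)=k$ for every $X\in\Sigma$, and there is a $k$-linear isomorphism $k(\Sigma)\cong\C(\Sigma)$ fixing the objects; see \cite[(1.2)]{LP}.

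A vertex $Z$ is {\it projective in $\Sigma$} if $\tau Z$ is undefined or lies outside $\Sigma$. Otherwise, the whole mesh ending in $Z$ lies in $\Sigma$. A {\it choice} is a family of morphisms $f_\alpha$, indexed by the arrows of $\Sigma$, such that the $f_\alpha$ with $\alpha:X\to Y$ give a basis of $\irr(X,Y)=\rad(X,Y)/\rad^2(X,Y)$. We write $u(f)$ for the image of $u\in k\Sigma$ under the functor $\alpha\mapsto f_\alpha$. Our criterion consists of the following conditions.

\begin{enumerate}[(a)]
\item Every $X\in\Sigma$ has a trivial automorphism field: $\operatorname{End}(X)/\rad(X,X)=k$.
\item The ideal $R^\infty=\bigcap_nR^n$ is zero.
\item There is a choice $f$ such that, for all $W,Y\in\Sigma$ with $Y$ projective in $\Sigma$, the map
$$(f_\beta):\bigoplus_{\beta:X\to Y\text{ in }\Sigma}\Hom(W,X)\longrightarrow\rad(W,Y)$$
is bijective.
\end{enumerate}

The first lemma adapts the covering property of Riedtmann's well-behaved functors \cite{R1}; compare also the proof of \cite[(1.4)]{LP}.

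\begin{Lemma}\label{cover}
Let $\Sigma$ satisfy {\rm(a), (b), (c)}.
\begin{enumerate}[$(1)$]
\item We have $R/R^2=\irr$ on $\Sigma$. For any choice $f$, the spaces $R^n/R^{n+1}$ are spanned by the $q(f)$, with $q$ a path of length $n$.
\item Let $\pi:\Omega\to\Sigma$ be a covering, and let $F:k\Omega\to\C(\Sigma)$ be a $k$-functor which agrees with $\pi$ on vertices and annihilates the mesh relations. Assume that $F$ sends the arrows ending in each vertex $y$ to bases of the spaces $\irr(X,\pi y)$. Then $F$ induces bijections
$$\textstyle\bigoplus_{\pi w=W}k(\Omega)(w,y)\longrightarrow\Hom(W,\pi y).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
By (c), or by using a sink morphism, each functor $R(-,Y)$ is generated by the morphisms of some choice. Their classes span $R/R^2$ and are independent modulo $\rad^2\supseteq R^2$. This proves (1).

By (b) and Hom-finiteness, $R^n(W,Y)=0$ for large $n$. Lifting through the radical layers shows that the maps in (2) are surjective. Let $\beta:x_\beta\to y$ run over the arrows ending in $y$. If $\pi y$ is projective in $\Sigma$, then the map $(F\beta):\bigoplus\Hom(W,\pi x_\beta)\to\rad(W,\pi y)$ is surjective, and hence bijective by (c) and a dimension count. Otherwise, $(F\beta)$ is a sink morphism. In that case $(F\sigma\beta)$ factors through the first map of the corresponding almost split sequence. Since its components are irreducible, it does so by an automorphism, and it is therefore a pseudo-kernel of $(F\beta)$.

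Let $K(y)$ be the kernel of $F$ on $\bigoplus_{\pi w=W}k\Omega(w,y)$, and let $I$ be the mesh ideal. An element of $K(y)$ has the form $u=\sum\beta u_\beta$. In the projective case, $u_\beta\in K(x_\beta)$. In the other case, there is an element $\eta$ with $u_\beta-\sigma(\beta)\eta\in K(x_\beta)$ for all $\beta$. Thus $K(y)\subseteq I+\sum\beta K(x_\beta)$. By iteration, $u\in I+J^n$ for all $n$. As $I$ is homogeneous, $u\in I$.
\end{proof}

Consider the full subquiver of $\Sigma$ on the vertices which are $\tau$-periodic in $\Sigma$. Its connected components containing an arrow will be called the {\it periodic components} of $\Sigma$. They are locally finite stable translation quivers. Their description follows the method of \cite{R1,HPR}; we include a proof because loops and multiple arrows are allowed.

\begin{Lemma}\label{periodic}
If $\Sigma$ satisfies {\rm(a)}, then each periodic component $S$ has the form $\Z T/G$ considered in Section $1$. In particular, it has no multiple arrows.
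\end{Lemma}

\begin{proof}
Fix $W\in S$. Let $T$ be the tree whose vertices are the paths $q=\alpha_n\cdots\alpha_1$ in $S$ starting at $W$ with $\alpha_i\ne\sigma(\alpha_{i+1})$ for all $i$, where $q$ is joined to $\alpha q$. Send $(q,n)$ to the end of $q$, and the arrow $(q,n)\to(\alpha q,n+1)$ to $\alpha$. This extends, by means of $\sigma$, to a covering $\pi:\Z T\to S$. Since $T$ is a tree, the group $G$ of covering transformations acts simply transitively on the fibres. Hence $S=\Z T/G$.

For $v\in T$, let $d(v)$ be the average of $\dim\Hom(W,X)$ over the corresponding $\tau$-orbit of $S$. An almost split sequence $\tau Z\to E\to Z$ gives
$$\dim\Hom(W,E)\le\dim\Hom(W,\tau Z)+\dim\rad(W,Z).$$
Therefore $2d(v)\ge\sum_{w\sim v}d(w)$, with strict inequality for the orbit of $W$. By connectedness, $d$ is positive. Pairing these inequalities with a null root shows that $T$ has no Euclidean subgraph. Moreover, $T$ is neither $\A_\infty^\infty$ nor $\D_\infty$: a positive concave sequence is non-decreasing, which forces equality everywhere on these two graphs. So $T$ is Dynkin or $\A_\infty$.

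An element of $G$ of shift zero preserves the coloring of $T$. It thus fixes a vertex of $T$, hence a vertex of $\Z T$, and is trivial. Consequently, the shift embeds $G$ in $\Z$ and $S$ has no multiple arrows. Finally, $G\ne1$ since $S$ is periodic.
\end{proof}

\begin{Lemma}\label{start}
If $\Sigma$ satisfies {\rm(a), (b), (c)}, there is a choice $f$ with $\rho_Z(f)\in R^3$ for every non-projective vertex $Z$.
\end{Lemma}

\begin{proof}
Fix an almost split sequence ending in each such $Z$. Its components through the copies of an object $Y$ define a non-degenerate tensor $\omega_{Y,Z}\in\irr(Y,Z)\otimes\irr(\tau Z,Y)$. It suffices to find bases $(b_\alpha)$ of the spaces $\irr$ and scalars $c_Z\in k^*$ such that
\begin{equation}\label{tensor}
\omega_{Y,Z}=c_Z\textstyle\sum_{\beta:Y\to Z}b_\beta\otimes b_{\sigma\beta}.
\end{equation}
Indeed, if $f_\alpha$ lifts $b_\alpha$, then $c_Z\rho_Z(f)$ is congruent modulo $R^3$ to the composite of the two maps of the sequence, which is zero.

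Consider first a periodic component $S=\Z T/G$. With arbitrary bases, we have $\omega_{Y,Z}=\lambda_\beta b_\beta\otimes b_{\sigma\beta}$ for each arrow $\beta:Y\to Z$ in $S$, where $\lambda_\beta\in k^*$. Form the complex whose edges are the arrows of $S$ together with an edge $t_Z$ from $\tau Z$ to $Z$ for each $Z$, and which has one triangle with sides $\sigma\beta,\beta,t_Z$ for each $\beta$. It is the quotient of $T\times\mathbb R$ by a free action of $G\cong\Z$, so it has the homotopy type of a circle. The $2$-cochain $\lambda$ is therefore a coboundary: $\lambda_\beta=\nu(\beta)\nu(\sigma\beta)\nu(t_Z)^{-1}$. Replacing $b_\beta$ by $\nu(\beta)b_\beta$, we obtain (\ref{tensor}) on $S$ with $c_Z=\nu(t_Z)^{-1}$.

Put $c_Z=1$ for all other $Z$. The remaining pairs $(Y,Z)$ joined by an arrow form chains, and no cycles, under the map $(Y,Z)\mapsto(\tau Z,Y)$. Choose a basis for one pair in each chain. Equation (\ref{tensor}) then determines the bases along the chain in both directions.
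\end{proof}

We can now prove our main result.

\begin{Theo}\label{main}
Let $\C$ be a Hom-finite Krull-Schmidt additive $k$-category, and let $\Sigma$ be a convex subquiver of $\Gamma_\C$. If $\Sigma$ is standard, then it satisfies {\rm(a), (b), (c)}. Conversely, these conditions imply that $\Sigma$ is standard, provided that none of its periodic components is exceptional. This proviso always holds if $p\notin\{2,3,5\}$ or if $\Sigma$ has no periodic vertex.
\end{Theo}

\begin{proof}
Let $\Sigma$ be standard. Then (a) holds by definition. Since $k(\Sigma)$ is graded and Hom-finite, $R$ corresponds to the part of positive degree, and (b) follows. The images of the arrows form a choice; see \cite[(1.3)]{LP}. This choice satisfies (c), because no mesh relation ends in a projective vertex.

For the converse, put $R_n=R^n/R^{n+1}$. Let $n\ge3$, and let $f$ be a choice with $\rho_Z(f)\in R^n$ for all non-projective $Z$. Such a choice exists for $n=3$ by Lemma \ref{start}. If we add to each $f_\alpha$ an element $h_\alpha\in R^{n-1}$, then the classes of the $\rho_Z(f)$ in $R_n$ change by $\delta(h)$, where
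$$\delta:\prod_{\alpha:X\to Y}R_{n-1}(X,Y)\to\prod_ZR_n(\tau Z,Z),\qquad
\delta(h)_Z=\sum_{\beta:Y\to Z}(h_\beta f_{\sigma\beta}+f_\beta h_{\sigma\beta}).$$
We claim that $\delta$ is surjective. The factors are finite-dimensional and the meshes are finite, so $\delta$ is the transpose of a map between the direct sums of the dual spaces. We must show that this map is injective.

An element of its kernel is a {\it finitely supported} family of linear forms $\varphi_Z$ on $R_n(\tau Z,Z)$. Regard it as a function $\varphi$ on paths of length $n$. It vanishes on the mesh ideal, since $\rho_Z(f)\in R^3$. It also satisfies (\ref{trace}), where a term is omitted if it is not defined in $\Sigma$.

Suppose that $\varphi$ is non-zero on a path
$$\tau Z=X_0\xrightarrow{\alpha_1}X_1\to\cdots\xrightarrow{\alpha_n}X_n=Z.$$
Apply (\ref{trace}) with $\sigma(\beta)=\alpha_1$. We see that $\tau^{-1}X_1$ is defined in $\Sigma$, and that $\varphi$ is non-zero on the path $\sigma^{-2}(\alpha_1)\alpha_n\cdots\alpha_2$ from $X_1$ to $\tau^{-1}X_1$. Repeating this, we find for all $i$ and all $j\ge1$ that $\tau^{-j}X_i$ is defined in $\Sigma$ and lies in the support of the family. As the support is finite, every $X_i$ is periodic.

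Thus $\varphi$ is supported on paths inside periodic components. The mesh relations of such a component differ from those of $\Sigma$ only by paths through non-periodic vertices. Hence $\varphi$ restricts to a trace on it, which is zero by Proposition \ref{traces}. By Lemma \ref{cover}(1), all the $\varphi_Z$ vanish. This proves the claim.

We can therefore modify $f$ by elements of $R^{n-1}$ so that $\rho_Z(f)\in R^{n+1}$ for all $Z$. Do this successively for $n=3,4,\dots$. By (b), each $f_\alpha$ is modified only finitely often. The resulting choice satisfies $\rho_Z(f)\in R^\infty=0$. Lemma \ref{cover}(2), applied to the identity covering, shows that $\Sigma$ is standard.
\end{proof}

The next result shows that no entry can be deleted from the table.

\begin{Theo}\label{sharp}
Every exceptional $S$ is the Auslander-Reiten quiver of a Hom-finite Krull-Schmidt additive $k$-category in which it satisfies {\rm(a), (b), (c)} and is not standard.
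\end{Theo}

\begin{proof}
By Proposition \ref{traces}, there are a trace $\varphi$ of degree $n=2jr+2\le h-2$, with $j$ prime to $p$, and a path $q:\tau Z_0\rightsquigarrow Z_0$ with $\varphi(q)\ne0$. Put $q_{Z_0}=q$ and $q_Z=0$ for $Z\ne Z_0$. Let $I'$ be the ideal of $kS$ generated by the elements $\rho'_Z=\rho_Z+q_Z$. Set $\mathcal D=kS/(I'+J^h)$, and let $\C$ be its additive hull.

Write $\rho'_Z=bVa$, where $b$ is the row of arrows ending in $Z$, $a$ is the corresponding column of arrows starting at $\tau Z$, and the matrix $V$ is congruent to the identity modulo $J$. Since $k(S)$ vanishes in degree $h-1$, we have $J^{h-1}\subseteq I'+J^h$. Sorting paths by their last arrow now shows that $Va$ is a pseudo-kernel of $b$ in $\C$. Dually, $bV$ is a pseudo-cokernel of $a$. As $V$ is invertible in $\C$, the morphisms $Va$ and $b$ form an almost split sequence. Hence $\Gamma_\C=S$, and (a), (b), (c) hold.

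Choose an integer-valued function $\epsilon$ on the vertices of $\Z T$ with $\epsilon(g_0x)=\epsilon(x)+1$. Give an arrow of $S$ the weight $w(\alpha)=\epsilon(y)-\epsilon(x)$, where $x\to y$ is any lift. Then $\rho_Z$ is homogeneous of some weight $w_Z$, while $q$ has weight $w_{Z_0}+j$. In particular, $\partial_0(\alpha)=w(\alpha)\alpha$ defines a derivation of $kS$ and of $k(S)$.

Suppose that $S$ is standard in $\C$. Since $S$ has no multiple arrows, transporting $\partial_0$ gives a derivation of $\mathcal D$ which sends each arrow $\alpha$ to $w(\alpha)\alpha$ modulo $R^2$. Lift it to a derivation $\partial_0+\partial_1+\cdots$ of $kS$, where $\partial_i$ raises the length by $i$. Applying this to $\rho'_Z$ and subtracting $w_Z\rho'_Z$, we get
$$jq_Z+\textstyle\sum_{i=1}^{n-2}\partial_i\rho_Z\in I'+J^{n+1}.$$
Modulo $J^{n+1}$, the space $I'(\tau Z,Z)$ is spanned by $\rho'_Z$ and by homogeneous elements of the mesh ideal of length at least three. The displayed element has no term of length two, so $\rho'_Z$ does not contribute. Thus $jq_Z+\partial_{n-2}\rho_Z$ lies in the mesh ideal. Apply $\varphi$ and sum over $Z$. By (\ref{trace}), the terms $\varphi(\partial_{n-2}\rho_Z)$ sum to zero. So $j\varphi(q)=0$, a contradiction.
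\end{proof}

\noindent{\sc Remark.} The deformed mesh algebras studied in \cite{Bi} are subject to an additional admissibility condition. Their triviality in type $\mathbb F_4$, that is, for $(\E_6,1,2)$, is therefore compatible with Theorem \ref{sharp}.

\section{Specialization to sections and to triangulated categories}

Let $\Gamma$ be a connected component of $\Gamma_\C$. A {\it section} $\Delta$ is a connected convex subquiver without oriented cycles which meets each $\tau$-orbit exactly once. As in \cite{LP}, let $\Delta^-$ and $\Delta^+$ consist of the objects $\tau^nX$, with $X\in\Delta$, for $n>0$ and $n<0$ respectively. The following result contains \cite[(1.4)]{LP}.

\begin{Theo}\label{sections}
Let $\Gamma$ have a section $\Delta$. Then $\Gamma$ is standard if and only if $\Delta$ is standard, $\Hom(\Delta^+,\Delta\cup\Delta^-)=0$, $\Hom(\Delta,\Delta^-)=0$, and $\Gamma$ satisfies {\rm(b)}. The last condition follows from the others if $\Delta^+$ has no left infinite path and $\Delta^-$ has no right infinite path.
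\end{Theo}

\begin{proof}
Since $\Gamma$ embeds in $\Z\Delta$, it has no periodic vertex, and the necessity is clear. Conversely, (a) passes from $\Delta$ to $\Gamma$ by \cite[(1.1)]{LP}. The projective vertices of the convex subquiver $\Gamma^+=\Delta\cup\Delta^+$ are those of $\Delta$. Condition (c) for $\Gamma^+$ holds for $W\in\Delta$ because $\Delta$ is standard, and for $W\in\Delta^+$ because both sides vanish. So $\Gamma^+$ is standard by Theorem \ref{main}. Next, the objects of $\Gamma$ on which $\tau^{-1}$ is undefined lie in $\Gamma^+$. The dual of (c) holds for $\Gamma$, because $\Gamma^+$ is standard and $\Hom(\Gamma^+,\Delta^-)=0$. By the dual of Theorem \ref{main}, $\Gamma$ is standard.

For the last statement, suppose that $R^\infty(X,Y)\ne0$. If $Y\in\Delta^+$, a sink morphism lets us replace $Y$ by an immediate predecessor. By the hypothesis on paths, we may assume that $Y\notin\Delta^+$, and dually that $X\notin\Delta^-$. The vanishing conditions then show that $X,Y\in\Delta$, and that a non-zero composite from $X$ to $Y$ in $\C(\Gamma)$ passes only through $\Delta$. This contradicts (b) for the standard subquiver $\Delta$.
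\end{proof}

We call $\Gamma$ {\it generalized standard} if $\rad^\infty_\C$ vanishes on it. Following \cite{LP}, a sink morphism is {\it proper} if it is a monomorphism or belongs to an almost split sequence.

\begin{Cor}\label{proper}
Suppose that every object of $\Gamma$ has a trivial automorphism field and a proper sink morphism, and that $\Gamma$ has no exceptional periodic component. Then $\Gamma$ is standard if and only if it is generalized standard.
\end{Cor}

\begin{proof}
Factoring through sink morphisms shows by induction that $R^n=\rad_\C^n$ on $\Gamma$. So (b) says that $\Gamma$ is generalized standard. Condition (c) holds because the sink morphism of a projective vertex is a monomorphism.
\end{proof}

\begin{Cor}\label{triang}
Let $k$ be algebraically closed, and let $\C$ be a Hom-finite Krull-Schmidt triangulated $k$-category with finitely many indecomposable objects up to isomorphism. Then every non-exceptional component of $\Gamma_\C$ is standard. In particular, $\Gamma_\C$ is standard if $p\notin\{2,3,5\}$.
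\end{Cor}

\begin{proof}
The radical of $\C$ is nilpotent, and $\C$ has Auslander-Reiten triangles; see \cite{Am}. Such a triangle gives an almost split sequence if its middle term is non-zero \cite[(6.1)]{L2}, and a sink monomorphism otherwise. Every component containing an arrow is periodic, and Corollary \ref{proper} applies.
\end{proof}

\section{Specialization to module categories of algebras}

Let $A$ be a finite-dimensional $k$-algebra, and let $\Gamma$ be a component of $\Gamma_{\md A}$ whose modules have trivial automorphism fields. Fix a finite periodic component $S$ of $\Gamma$, with covering $\pi:\Z T\to S$. Our aim is to show that $S$ is not exceptional if $p$ is odd. We begin with an orthogonality property, modeled on that of Riedtmann's configurations for self-injective algebras.

\begin{Lemma}\label{orth}
Let $x,x'\in\Z T$, and suppose that $\Gamma$ has arrows $\pi x\to P$ and $\pi x'\to I$, with $P$ projective and $I$ injective. If $k(\Z T)(x,x')\ne0$, then $x=x'$ and $P=I$.
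\end{Lemma}

\begin{proof}
Let $\mathcal I$ be the ideal of maps factoring through a module with no summand in $S$. On $S$, it is contained in $\rad^2$. If a map into $Z\in S$ lies in $\mathcal I$, then it lifts along the sink map of $Z$ to a map in $\mathcal I$, and dually. It follows that the almost split sequences ending in $S$ remain almost split in $\md A/\mathcal I$. So this category has Auslander-Reiten quiver $S$. It satisfies (a), (b), (c), as $S$ is finite and stable.

Choose irreducible morphisms in it for the arrows of $\Z T$ between levels $0$ and $1$, and complete the meshes level by level in both directions. This gives a functor as in Lemma \ref{cover}(2). Hence there is a map $u:\pi x\to\pi x'$ outside $\mathcal I$, which is radical if $x\ne x'$.

Let $a:\pi x\to P$ and $b:\pi x'\to I$ be irreducible. Since $a$ is a monomorphism, $bu=wa$ for some $w:P\to I$. Suppose that $w$ is not invertible. Complete $b$ to a sink map $(b,b')$ of $I$, and write $w=bw_1+b'w_2$. Then $u-w_1a$ factors through the kernel of $(b,b')$, which is zero or $\tau I\notin S$. This gives $u\in\mathcal I$, a contradiction. So $w$ is invertible and $P=I$. Moreover, $bu$ is irreducible, so $u$ is invertible and $x=x'$.
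\end{proof}

Consider an arrow $X\to Y$ with $X\in S$ and $Y\notin S$. Then $Y$ is not periodic. Its $\tau$-orbit is finite, since it consists of neighbors of $S$, and so it leads from a projective module to an injective one. Accordingly, we define a {\it run} at $v\in T$ to be a vertex $(v,l)$ of $\Z T$ together with an arrow $\pi(v,l)\to Y_0$, where $Y_0$ is projective. For such a run, put $X_j=\pi(v,l+2j)$ and $Y_j=\tau^{-j}Y_0$, and let $m$ be such that $Y_m$ is injective. There are arrows $X_j\to Y_j\to X_{j+1}$ for $0\le j\le m$. Writing $|\cdot|$ for the dimension of a module, we have
\begin{equation}\label{run}
|X_0|<|Y_0|,\qquad|X_j|\le|Y_{j-1}|+|Y_j|\quad(1\le j\le m),\qquad|X_{m+1}|<|Y_m|.
\end{equation}
Each pair consisting of a vertex $x\in\Z T$ and an arrow from $\pi x$ leaving $S$ occurs in exactly one run.

Put $\ell(v,l)=|\pi(v,l)|$. Let $y(v,l+1)$ be the sum of the $|Y|$ over the arrows $\pi(v,l)\to Y$ leaving $S$. The almost split sequences give
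\begin{equation}\label{mesh}
\ell(v,l-1)+\ell(v,l+1)-\textstyle\sum_{w\sim v}\ell(w,l)=y(v,l).
\end{equation}
Let $M$ be the adjacency matrix of $T$, and set $H_0=1$, $H_1=M$ and $H_{d+1}=MH_d-H_{d-1}$. The usual knitting procedure gives
$$(H_d)_{vw}=\dim k(\Z T)((w,l),(v,l+d))\qquad(0\le d\le h-2).$$

\begin{Lemma}\label{E67}
If $T=\E_6$ or $\E_7$, then $\tau^2$ is not the identity on $S$.
\end{Lemma}

\begin{proof}
Suppose that it is, and count runs up to $\tau^2$. Put $d_v=\ell(v,l)+\ell(v,l+2)$ and $\delta_v=y(v,l-1)+y(v,l+1)$, which do not depend on $l$. By (\ref{mesh}), $d=C^{-1}\delta$, where $C=2-M$ is the Cartan matrix. The entries of $C^{-1}$ are positive. A run at $v$ contributes $s=\sum_j|Y_j|$ to $\delta_v$, so $d_v\ge(C^{-1})_{vv}\,s$. On the other hand, (\ref{run}) gives $d_v<2s$ if $m=0$, $d_v<\frac32s$ if $m=1$, and $d_v<s$ if $m\ge2$.

For $\E_7$, the diagonal entries of $C^{-1}$ are at least $2$, except for the entry $\frac32$ at the end $v$ of the longest arm. So any run lies at $v$ and has $m=0$. Since $(H_8)_{vv}=1$, this contradicts Lemma \ref{orth}. Thus there is no run, and $d=0$, which is absurd.

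Write $\E_6$ as the chain $1,\dots,5$, with $6$ joined to $3$. The diagonal entries of $C^{-1}$ are at least $2$, except for the entries $\frac43$ at $1$ and $5$. So every run lies at $1$ or $5$ and has $m\le1$. As $(H_6)_{11}=(H_6)_{55}=1$, Lemma \ref{orth} excludes $m=1$. We have
$$d_1=\tfrac43\delta_1+\tfrac23\delta_5,\qquad d_5=\tfrac23\delta_1+\tfrac43\delta_5,\qquad d_3=2\delta_1+2\delta_5.$$
If there were two runs, the one with the smaller $s$ would satisfy $d_v\ge2s$. So there is at most one, and there is a level $l$ at which $y(1,l)$, $y(3,l)$ and $y(5,l)$ are defined and zero. Then (\ref{mesh}) gives $\ell(2,l)=d_1$, $\ell(4,l)=d_5$ and $\ell(6,l)=d_3-d_1-d_5=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{E8}
If $T=\E_8$, then $\tau^8$ is not the identity on $S$.
\end{Lemma}

\begin{proof}
Suppose that it is. Write $T$ as the chain $1,\dots,7$, with $8$ joined to $5$, and let $1$ be even. Extend $\ell$ and $y$ by zero to $T\times\Z$. Let $\zeta$ be the operator which shifts the level by one, and put $c_i=\zeta^i+\zeta^{-i}$. On our functions $\zeta^{16}=1$, and (\ref{mesh}) reads $(c_1-M)\ell=y$. We proceed in four steps.

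(1) {\it Every run lies at the vertex $1$.} The recursion gives $H_{29}=0$, $H_{28-d}=H_d$ for $0\le d\le28$, and the following diagonal entries.
$$\begin{array}{c|cccccccc}
v&1&2&3&4&5&6&7&8\\ \hline
(H_{10})_{vv}&1&2&3&4&6&3&1&2\\
(H_{12})_{vv}&0&1&2&4&6&3&1&1
\end{array}$$
Consider a run at $v\ne1$. Then $(H_d)_{vv}\ge1$ for $d=0,10,12,16,18,28$. By Lemma \ref{orth}, the degrees $16$ and $18$ exclude $m=0$ and $m=1$. Multiplying $(c_1-M)\ell=y$ by $\sum_{d=0}^{28}\zeta^{d-14}H_d$, we obtain
$$c_1\ell=c_{15}\ell=\textstyle\sum_{d=0}^{28}\zeta^{d-14}H_d\,y.$$
Put $a_j=|Y_j|$ for $0\le j\le m$, and $a_j=0$ otherwise. For $0\le j\le m$, the inequalities (\ref{run}) and the six degrees just listed give
$$a_{j-1}+2a_j+a_{j+1}\ \ge\ |X_j|+|X_{j+1}|\ \ge\ a_{j-2}+2a_{j-1}+2a_{j+1}+a_{j+2}.$$
Thus $2a_j\ge a_{j-2}+a_{j-1}+a_{j+1}+a_{j+2}$, strictly for $j=0$. Sum over $0\le j\le m$. As $m\ge2$, every $a_i$ occurs at least twice on the right, a contradiction.

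(2) {\it Formulas for $\ell$.} We have $\det(c_1-M)=c_8+c_6-c_2-1=\zeta^{-8}\Phi_{30}(\zeta^2)$, where $\Phi_{30}$ is the cyclotomic polynomial. This is invertible in $\mathbb Q[\zeta]/(\zeta^{16}-1)$. The cofactors of $c_1-M$ in positions $(1,1)$ and $(1,7)$ are $c_7+c_5-c_1$ and $c_1$. Modulo $\zeta^{16}-1$, they equal the determinant times $c_3$ and $c_3-c_5+c_7$, respectively. By (1) and Cramer's rule,
$$\ell(1,\cdot)=c_3\,y(1,\cdot),\qquad\ell(7,\cdot)=(c_3-c_5+c_7)\,y(1,\cdot).$$
Put $x_j=\ell(1,2j)$ and $y_j=y(1,2j+1)$. These sequences have period $8$, and
$$x_j=y_{j-2}+y_{j+1}>0.$$

(3) {\it Up to $\tau^8$, there is just one run, and it has $m=4$.} We say that a run based at $(1,2a)$ occupies the interval $[a,a+m]$. Let $n_j$ be the number of runs which occupy $j-1$ or $j$. By (\ref{run}), $n_jx_j\le y_{j-1}+y_j$, strictly if a run starts at $j$. The sequences $x_j$ and $y_{j-1}+y_j$ have the same sum over a period, so some $n_j$ is zero. After translating, we may assume that $y_6=y_7=0$. The positivity of the $x_j$ then shows that $y_1,y_2,y_3,y_4$ and $y_0+y_5$ are positive. If $y_0$ and $y_5$ were both positive, one run would start at $0$ and one would end at $5$. This contradicts Lemma \ref{orth}, as $(H_{10})_{11}=1$. Translating again if necessary, we may assume that $y_0,\dots,y_4>0$ and $y_5=y_6=y_7=0$.

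A run starts at $0$ and a run ends at $4$. Also, $\ell(7,4)$ and $\ell(7,6)$ are positive. By (\ref{run}) and (2), this gives
\begin{equation}\label{ineq}
y_1<y_0,\qquad y_3<y_4,\qquad y_4<y_0+y_3,\qquad y_0<y_1+y_4.
\end{equation}
For $1\le j\le4$, the numbers $z_j=y_{j-1}+y_j-x_j$ are non-negative. Explicitly,
\begin{align*}
z_1&=y_0+y_1-y_2,&z_2&=y_1+y_2-y_0-y_3,\\
z_3&=y_2+y_3-y_1-y_4,&z_4&=y_3+y_4-y_2.
\end{align*}
From $z_4\ge0$ and (\ref{ineq}), we get $y_1+y_2<2(y_0+y_3)=2x_2$. So $n_2=1$, and symmetrically $n_3=1$. Hence a single run occupies $1,2,3$, and no other run meets these positions. From $z_3\ge0$ and $y_3<y_4$, we get $y_1<y_2=x_1$, so this run cannot start at $1$. Symmetrically, it cannot end at $3$. It therefore occupies $[0,4]$. Any other run inside $[0,4]$ would occupy only $0$ or only $4$. Both cases are excluded by Lemma \ref{orth} with $x=x'$.

(4) {\it The final contradiction.} By (3), the only arrows leaving $S$ are the arrows $X_j\to Y_j$ of this run, and $|Y_j|=y_j$. For $1\le j\le4$, we have almost split sequences
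$$0\to Y_{j-1}\to X_j\oplus Z_j\to Y_j\to0,$$
where $|Z_j|=z_j$ and $Z_j$ has no summand in $S$. Let $N$ be an indecomposable summand of $Z_j$, with $j\le3$. If $N$ is injective, then $z_j>y_j$. Otherwise, $\tau^{-1}N$ is a summand of $Z_{j+1}$, and $z_j+z_{j+1}\ge y_j$. Dual statements hold for $j\ge2$.

In particular, if $Z_2$ or $Z_3$ is non-zero, then $y_2\le z_2+z_3$, that is, $y_0+y_4\le y_2$. Combined with $z_1,z_4\ge0$ and (\ref{ineq}), this gives $y_4\le y_1<y_0\le y_3<y_4$, which is absurd. So $z_2=z_3=0$, and hence $y_0+y_4=2y_2$.

By (\ref{ineq}), both $z_1+z_3$ and $z_2+z_4$ are positive, so $Z_1$ and $Z_4$ are non-zero. Since $Z_2=0$, the module $Z_1$ is injective. Thus $z_1>y_1$, that is, $y_0>y_2$. Dually, $y_4>y_2$. This contradicts $y_0+y_4=2y_2$.
\end{proof}

\begin{Theo}\label{modules}
Let $A$ be a finite-dimensional algebra over a field of characteristic other than $2$. A connected component of $\Gamma_{\md A}$ is standard if and only if it is generalized standard and its modules have trivial automorphism fields. In characteristic $2$, the same holds for every component without an exceptional periodic component, and in particular for every component without periodic modules.
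\end{Theo}

\begin{proof}
Sink maps in $\md A$ are proper. By Corollary \ref{proper}, it suffices to rule out exceptional periodic components when $p$ is odd. According to Definition \ref{list}, such a component has $T=\E_6$ or $\E_7$ and $\tau^2=1$, or it has $T=\E_8$ and $\tau^8=1$. These cases are excluded by Lemmas \ref{E67} and \ref{E8}.
\end{proof}

Automorphism fields are trivial over an algebraically closed field, so we obtain the following statement.

\begin{Cor}\label{final}
Over an algebraically closed field of characteristic other than $2$, an Auslander-Reiten component of a finite-dimensional algebra is standard if and only if it is generalized standard.
\end{Cor}

\noindent{\sc Remark.} The restriction on the characteristic is necessary. The non-standard representation-finite self-injective algebras of \cite{R2} have a stable Auslander-Reiten quiver of type $(\D_{3m},2m-1,1)$ with $m\ge2$, which is exceptional for $p=2$. We have not determined which other entries of the table for $p=2$ occur in module categories.

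\end{document}
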